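\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\GA}{{\mathbb{G}_A}}
\newcommand{\GRA}{{\mathbb{G}'_A}}
\newcommand{\bdy}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\cA}{\mathcal{A}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{A flyping theorem for positive links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Tait flyping theorem to a class of positive links that
are in general not alternating. If the state graphs of two prime
positive diagrams satisfy the 2--edge loop condition and have no
separating edges, then the diagrams represent the same link exactly
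when they are related by flypes. The proof recovers the plumbing
structure of the Seifert surface from the link complement. One
application is a classification of closed braids whose exponents are
even and at least four.
\end{abstract}

\maketitle

\section{Introduction}

Two basic questions can be asked about a class of link diagrams: what
is the geometry of the links they depict, and when do two of them
depict the same link? Both have been answered for alternating
diagrams. Menasco determined which alternating links are hyperbolic
\cite{menasco}, and Menasco and Thistlethwaite proved Tait's conjecture
that reduced alternating diagrams of a prime link differ by flypes
\cite{mt}. Futer, Kalfagianni, and Purcell \cite{fkp} extended the first
of these theorems to semi-adequate diagrams that satisfy a condition on
2--edge loops. This paper takes up the second question in their
setting, when the state surface is orientable.

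We need a few terms, which are defined fully in
Section~\ref{sec:background}. An $A$--adequate diagram has an orientable
all--$A$ state surface exactly when its state graph $\GA$ is bipartite,
that is, when the link can be oriented so that every crossing is
positive. Then $\GA$ is the Seifert graph. The \emph{2--edge loop
condition} of \cite{fkp} asks that parallel edges of $\GA$ always come
from a single twist region. Deleting repeated edges gives the reduced
graph $\GRA$. An edge of $\GRA$ is \emph{separating} if removing its two
endpoints disconnects the block that contains it.

\begin{theorem}\label{thm:main}
Let $D$ and $D'$ be connected, prime, positive diagrams with at least
two twist regions. Suppose that both satisfy the 2--edge loop
condition, and that neither reduced state graph has a separating edge.
Then $D$ and $D'$ represent the same oriented link if and only if they
are related by flypes.
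\end{theorem}

Neither condition on the graphs can be dropped. The braids
$(\sigma_1\sigma_2)^4$ and $(\sigma_1\sigma_2\sigma_3)^3$ have the same
closure and different numbers of crossings; here the 2--edge loop
condition fails. The knot $7_4$ has a positive diagram whose graph is
a pair of $4$--cycles sharing an edge, and another whose graph is a
pair of $4$--cycles sharing a vertex; the first has a separating edge.

The theorem places no lower bound on the amount of twisting. It
applies, for instance, whenever the 2--edge loop condition holds and
each block of $\GRA$ is a subdivision of a $3$--connected graph. The
Seifert circles may be nested to any depth, and the blocks may be
interlaced in any pattern. Example~\ref{ex:braids} gives non-alternating
links whose minimal diagrams satisfy the hypotheses and have arbitrarily
large Turaev genus. They belong to the following family, which was shown
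to be hyperbolic in \cite[Corollary 1.2]{fkp}.

\begin{corollary}\label{cor:braids}
Consider the prime diagrams that are closures of braids
$\sigma_{i_1}^{r_1}\cdots\sigma_{i_k}^{r_k}$ on at least three strands,
with every $r_j$ even and at least $4$. Two such diagrams represent the
same unoriented link if and only if they are related by flypes.
\end{corollary}

Under a slightly stronger hypothesis on $D$, no condition on the graph
of $D'$ is needed.

\begin{corollary}\label{cor:all}
Let $D$ be as in Theorem~\ref{thm:main}, with link $K$. Suppose that
$\GA$ has no 2--edge loops, and that any two interlaced blocks alternate
at least three times around their common Seifert circle. Then every
positive diagram of $K$ without nugatory crossings is related to $D$ by
flypes. If $D$ is also $B$--adequate, the same is true of every diagram
of $K$ with the minimal number of crossings.
\end{corollary}

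\subsection{Unique plumbing}
The Seifert surface of a positive diagram is an iterated Murasugi sum
of Hopf bands and of certain non-fibered checkerboard surfaces, which we
call \emph{atoms}. The main step in the proof of Theorem~\ref{thm:main}
is that this decomposition is visible in the link complement. This step
allows separating edges, and so applies to all positive diagrams in the
class considered in \cite{fkp}.

\begin{theorem}\label{thm:atoms}
Let $D$ be a connected, prime, positive diagram of $K$ with at least two
twist regions, satisfying the 2--edge loop condition. Then the atoms of
$D$, as surfaces in $S^3$ up to isotopy, and the multiplicities of the
multiple edges of $\GA$, depend only on $K$.
\end{theorem}

Theorem~\ref{thm:plumbing} is a more precise version, which also records
how these pieces lie in the Seifert surface. The idea is to find the
complements of the atoms as the guts of the link exterior, and to
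replace each of them by a product. The result is a surface bundle over
the circle. Two diagrams of $K$ give two fibrations of this one bundle,
and we compare their monodromies.

\subsection{Earlier work and scope}
Schrijver \cite{schrijver} proved the flyping conjecture for
well-connected alternating diagrams, and Kindred \cite{kindred} has given
a geometric proof of the general case. Arborescent links were classified
by Bonahon and Siebenmann \cite{bs}. We use the flyping theorem for the
atoms, and do not reprove it. We also rely on the description of
minimal genus surfaces for special alternating links due to
Hirasawa--Sakuma \cite{hs} and Banks \cite{banks}, and on the invariance
of guts proved by Agol and Zhang \cite{az}. The study of minimal genus
surfaces of a Murasugi sum through the complements of its summands goes
back to Gabai \cite{gabai} and Kobayashi \cite{kobayashi}.
Lemma~\ref{lemma:clean} is a right-veering argument in the sense of
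Honda, Kazez, and Mati\'c \cite{hkm}; such arguments were applied to the
primeness of diagrams by Feller, Lewark, and Orbegozo Rodriguez
\cite{flo}.

Our results fall short of a classification of all the links in
\cite{fkp}. Orientability of the state surface is essential to the
method, because it gives the two diagrams a common homology class. We
also do not find a complete set of moves for diagrams with separating
edges.

\subsection{Organization}
Section~\ref{sec:background} contains the definitions, the results that
we quote, and a model for the exterior of a positive link. In
Section~\ref{sec:atoms} we study single atoms and identify the guts. In
Section~\ref{sec:plumbing} we prove Theorem~\ref{thm:atoms}. In
Section~\ref{sec:flypes} we pass from surfaces back to diagrams, and
prove Theorem~\ref{thm:main} and its corollaries.

\section{Background and tools}\label{sec:background}

\subsection{Definitions}
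Links are oriented unless stated otherwise. Diagrams are connected and
lie on $S^2$, and we identify diagrams that differ by an isotopy of $S^2$
or by turning the diagram over. A diagram is \emph{prime} if no simple
closed curve meets it in two points and has crossings on both sides.
Equivalently, every nonempty proper set of crossings is joined to the
other crossings by at least four edges of the diagram.

Let $D$ be a positive diagram of $K$, and let $S$ be the surface given by
Seifert's algorithm. It has a disk for each vertex of $\GA$ and a band
for each edge. We write $\Sigma$ for the underlying abstract oriented
surface, and regard $\GA$ as its spine. The \emph{cocore} of an edge is
the arc that cuts across its band. The cocores cut $\Sigma$ into the
Seifert disks. By the \emph{ribbon graph} of $D$ we mean $\GA$ together
with the cyclic order of the edges along each oriented Seifert circle.
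Arcs in $\Sigma$ are taken up to isotopies that may move their endpoints
along $\bdy\Sigma$. On the other hand, $\Mod(\Sigma)$ denotes the mapping
class group relative to the boundary.

The surface $S$ has maximal Euler characteristic, and the Alexander
polynomial of $K$ is nonzero \cite{cromwell}. In particular, every
Seifert surface for $K$ is connected.

\begin{define}
A \emph{block} of a graph is a maximal connected subgraph without cut
vertices. Two blocks of $\GA$ that share a Seifert circle $C$
\emph{alternate $k$ times} if their edges at $C$ form $2k$ consecutive
runs, belonging to the two blocks in turn. They are \emph{interlaced} if
$k\ge2$.
\end{define}

\begin{lemma}\label{lemma:ribbon}
Let $D$ be a prime positive diagram. At each Seifert circle $C$, any two
blocks are joined by a sequence of blocks at $C$ in which consecutive
terms are interlaced. Moreover, $D$ is determined by its ribbon graph.
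\end{lemma}

\begin{proof}
Interlacing generates an equivalence relation on the blocks at $C$, and
the classes form a non-crossing partition of the edges at $C$. If there
are several classes, one of them occupies a proper interval of $C$. The
crossings that lie in these blocks, or beyond them, are then joined to
the rest of $D$ by only two edges. This contradicts primeness.

To recover $D$, we must know on which side of each oriented circle each
edge lies. At $C$, edges in the same block lie on the same side, and
interlaced blocks lie on opposite sides. Every edge is on the left of
one of its two circles and on the right of the other. Hence the sides
are determined up to a global exchange. Since all crossings are
positive, this exchange turns the diagram over.
\end{proof}

\begin{define}
Let $e=uv$ be an edge in a block $B$. The \emph{branches} at $e$ are the
other edges from $u$ to $v$, and the components of $B-\{u,v\}$ together
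with their edges to $u$ and $v$. We call $e$ \emph{separating} if it has
at least two branches. An \emph{atom} is a $2$--connected, simple,
bipartite plane graph with no separating edge. It is the Seifert graph
of a reduced, prime, positive, alternating diagram, whose Seifert
surface is a checkerboard surface. We call this surface an atom as well.
\end{define}

The surface $S$ is an iterated Murasugi sum, along Seifert disks, of the
surfaces of the blocks of $\GA$ \cite{cromwell}. Suppose that a block $B$
has a separating edge $e$. The branches are linearly ordered around $u$,
starting from $e$. Dividing them into two intervals gives subgraphs
$B_1,B_2$ with $B_1\cap B_2=e$. The surface of $B$ is the plumbing of the
surfaces of $B_1$ and $B_2$ along the disk formed by $u$, $v$, and the
band of $e$. Repeating this, we express $S$ as an iterated Murasugi sum
of atoms and Hopf bands. We view each summand as a regular neighborhood
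of a subgraph in the interior of $\Sigma$. The group $H_1(\Sigma)$ is the
direct sum of the first homology groups of the summands.

\begin{lemma}\label{lemma:cancel}
Let $G_1,G_2$ be connected subgraphs of $\GA$ that meet in a vertex or
in a single edge, with neighborhoods $\Sigma_1,\Sigma_2$. Suppose that
$\psi_i\in\Mod(\Sigma_i)$, and that $\psi_2\psi_1=1$ in $\Mod(\Sigma)$.
Then $\psi_i=1$ in $\Mod(\Sigma_i)$ for $i=1,2$.
\end{lemma}

\begin{proof}
Choose a maximal tree of $G_1$ containing $G_1\cap G_2$. The cocores of
the other edges of $G_1$ miss $\Sigma_2$. They are fixed relative to
their endpoints by $\psi_2$, hence by $\psi_1$. These arcs cut $\Sigma_1$
into a disk, and $\Sigma_1$ is $\pi_1$--injective, so $\psi_1=1$. The
same argument applies to $\psi_2$.
\end{proof}

\subsection{Sutured toolbox}
For a Seifert surface $P$, write $S^3=(P\times I)\cup M(P)$. The
complement $M(P)$ is a sutured manifold, whose boundary is identified
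with $\bdy(P\times I)$. If $P$ is also a subsurface of the interior of
$\Sigma$, its \emph{layer} is
\[
L(P)=\big(\overline{\Sigma-P}\times I\big)\cup M(P),
\]
glued along $\bdy P\times I$. Its top and bottom are copies of $\Sigma$.
If $P$ is a fiber, then $L(P)$ is a product, and passing through it
applies the monodromy of $P$. Layers of disjoint subsurfaces commute.

If $S$ is a Murasugi sum of $S_1$ and $S_2$, then $M(S)$ is obtained by
stacking $L(S_1)$ and $L(S_2)$, in an order determined by the sides on
which the summands lie. Indeed, both manifolds are obtained by gluing
$M(S_1)$ to $M(S_2)$ along copies of the summing disk; see
\cite{gabai,op}. Thus the exterior $X$ of a positive link is a cyclic
stack of layers of atoms and Hopf bands. The meridians of $K$ are the
vertical circles over $\bdy\Sigma$.

Now suppose that $D$ is prime, has at least two twist regions, and
satisfies the 2--edge loop condition. Each multiple edge of $\GA$ is then
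a twist region with $t\ge2$ bands, which are consecutive along both of
its Seifert circles. We call the neighborhood $H\subset\Sigma$ of these
$t$ edges a \emph{chain}. It is the fiber surface of the $(2,t)$ torus
link. Let $\theta_H$ be its monodromy. We need two properties of it.

\begin{enumerate}[(H1)]
\item The power $\theta_H^{2t}$ is a product of positive powers of the
right-handed Dehn twists about all the components of $\bdy H$.
\item Let $x_1,\dots,x_t$ be the cocores of the twist region, numbered
from the appropriate end. Then $\theta_H(x_{i+1})$ is isotopic to $x_i$
for $1\le i<t$. The loop $x_{i+1}\cup\theta_H(x_{i+1})$ is homotopic to
the curve $c_i$ that runs through bands $i$ and $i+1$.
\end{enumerate}
The first is the chain relation. The second holds because the bigon
between two consecutive crossings is a product disk.

We realize $\GRA$ as a subgraph of $\GA$ by keeping the band of $x_1$ in
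each such twist region. By Lemma~\ref{lemma:ribbon}, no block of $\GRA$
is a single edge: such a block is interlaced with nothing, so it would
be the whole graph. Hence $\GRA$ decomposes into atoms
$P_1,\dots,P_m$, which we call the \emph{atoms of $D$}. The chains are
disjoint from one another. Let $\Phi\in\Mod(\Sigma)$ be the product of
their monodromies.

\begin{lemma}\label{lemma:model}
Let $N=\Sigma\times[0,1]/(p,1)\sim(\Phi(p),0)$. The exterior $X$ is
obtained from $N$ by replacing boxes $P_j\times J_j$ with the manifolds
$M(P_j)$. Here the $J_j\subset(0,1)$ are disjoint intervals, arranged in
the order given by an iterated Murasugi sum decomposition of $\GRA$.
\end{lemma}

\begin{proof}
Build the surface of each block by first assembling its atoms, and then
plumbing on its chains. Each chain then lies above or below all the
atoms of its block. It is disjoint from the other blocks and the other
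chains, so its layer slides to the top or the bottom of the whole stack.
These two positions agree once the stack is closed up.
\end{proof}

\subsection{Quoted results}
We use the following theorems.

\begin{theorem}[Futer--Kalfagianni--Purcell]\label{thm:fkp}
Let $D$ be a prime $A$--adequate diagram that satisfies the 2--edge loop
condition, with state surface $S$.
\begin{enumerate}[\rm(a)]
\item If $D$ has at least two twist regions, its link is hyperbolic
\cite[Theorem 1.1]{fkp}.
\item The complement of the characteristic $I$--bundle of $M(S)$ has
Euler characteristic $\min\{\chi(\GRA),0\}$
\cite[Corollary 5.19]{fkpbook}.
\item An essential annulus in $M(S)$ with boundary on the frontier of
$S$ either is parabolically compressible, or cobounds a solid torus with
an annulus in that frontier \cite[Section 3 and Lemma 4.2]{fkp}.
\end{enumerate}
\end{theorem}

\begin{theorem}[Menasco--Thistlethwaite \cite{mt}]\label{thm:mt}
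An orientation-preserving homeomorphism of pairs between links with
reduced, prime, alternating diagrams is isotopic, through maps of pairs,
to a composition of flypes and flat homeomorphisms.
\end{theorem}

Here a homeomorphism is \emph{flat} if it preserves the projection sphere
and the diagram on it, up to isotopy of pairs.

\begin{theorem}[Hirasawa--Sakuma, Banks \cite{hs,banks}; see also
\cite{greene}]\label{thm:banks}
Every minimal genus Seifert surface of a prime, non-split, special
alternating link comes from Seifert's algorithm applied to some special
alternating diagram.
\end{theorem}

Let $X$ be a hyperbolic link exterior and $z\in H_2(X,\bdy X)$ a primitive
class. A \emph{facet surface} for $z$ is a maximal family of disjoint,
non-parallel, norm-minimizing representatives of $z$, each with
coherently oriented boundary on every boundary torus. Its \emph{guts} are
obtained by cutting $X$ along the family, decomposing along product disks
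and annuli, and discarding the product pieces.

\begin{theorem}[Agol--Zhang {\cite[Theorem 1.1]{az}}]\label{thm:az}
Given two facet surfaces for $z$, there is an isotopy of $X$ that carries
the guts of the first to the guts of the second, by a homeomorphism of
sutured manifolds.
\end{theorem}

\section{Atoms and guts}\label{sec:atoms}

In this section we show that the complement of an atom cannot be
decomposed further, and that an atom remembers its cocores up to flypes.
We then identify the guts of a positive link.

If the graph of an atom $P$ is a cycle, then $P$ is an unknotted annulus
with $n\ge2$ full twists. In this case $M(P)$ is a solid torus with two
sutures, each winding $n$ times around it, and $P$ is the only minimal
genus Seifert surface of its boundary. Lemmas~\ref{lemma:reduced} and
\ref{lemma:atom} are then standard, so in their proofs we assume that
$\chi(P)<0$.

\begin{lemma}\label{lemma:reduced}
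If $P$ is an atom, then $M(P)$ is not a product, it contains no essential
product disk, and every incompressible product annulus in it is parallel
to a suture.
\end{lemma}

\begin{proof}
The graph of $P$ is simple, so Theorem~\ref{thm:fkp}(b) shows that the
characteristic $I$--bundle of $M(P)$ has Euler characteristic zero. This
rules out a product structure and essential product disks. A product
annulus has its two ends on opposite sides of $P$, so the second
alternative in Theorem~\ref{thm:fkp}(c) cannot occur. A parabolic
compression turns the annulus into a product disk. That disk is
inessential, so the annulus is parallel to a suture.
\end{proof}

For an atom $P$, let $\cA(P)$ be the set of arcs in $P$ that are disjoint
from all the cocores and homologous, up to sign, to one of them. It
includes the cocores.

\begin{lemma}\label{lemma:arcs}
Any two arcs in $\cA(P)$ can be made disjoint.
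\end{lemma}

\begin{proof}
Suppose $\alpha,\beta\in\cA(P)$ cross essentially. They lie in one Seifert
disk $C$, and each of the four quadrants of $C$ meets a band. Let $x,y$ be
cocores homologous to $\alpha,\beta$. Each of $\alpha\cup x$ and
$\beta\cup y$ separates $P$ into two sides. Label points of $P$ by the
pair of sides on which they lie. The four quadrants receive four
different labels, so all four labels occur in $P-C$. But $P-C$ is
connected, because the graph is $2$--connected. Hence $x\cup y$ cuts it
into at most three pieces, and the label is constant on each. This is a
contradiction.
\end{proof}

\begin{lemma}\label{lemma:atom}
Let $P$ and $P'$ be atoms.
\begin{enumerate}[\rm(a)]
\item Every minimal genus Seifert surface for $\bdy P$ is isotopic to $P$.
\item Let $h\colon(S^3,P')\to(S^3,P)$ be a homeomorphism that preserves
both orientations. Then $h$ sends the cocores of $P'$ into $\cA(P)$.
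Moreover, the images of the cocores of $P'$ and the cocores of $P$ give
the same multiset of classes in $H_1(P,\bdy P)/\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a flype of the diagram of an atom. The diagram consists of a
crossing $e$ and two tangles, arranged in a ring, and the Seifert surface
is one of the checkerboard surfaces. There are two cases.

\smallskip
\underline{Case 1.} The Seifert surface contains the regions inside and
outside the ring. Then $e$ joins these two regions, and each tangle that
has a crossing contains a branch at $e$. Since $e$ is not separating, one
tangle has no crossings, and the flype is isotopic to a flat
homeomorphism.

\smallskip
\underline{Case 2.} The Seifert surface runs along the ring. The flype
untwists the band of $e$ and puts a half twist between the two tangles.
It carries the Seifert surface to the Seifert surface of the new
diagram, and replaces the cocore of $e$ by a homologous arc in $\cA(P)$.
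By Lemma~\ref{lemma:arcs}, the set $\cA(P)$ is unchanged. The cycle
matroid of the graph is also unchanged. The new graph is again an atom,
because an edge of a simple block is separating exactly when contracting
it creates a cut vertex.

\smallskip
Flat homeomorphisms preserve Seifert surfaces and cocores. Therefore any
composition of flypes and flat homeomorphisms carries Seifert surface to
Seifert surface, and satisfies the conclusion of (b). Part (a) now
follows from Theorems~\ref{thm:mt} and \ref{thm:banks}.

For (b), Theorem~\ref{thm:mt} gives such a composition $h_1$, isotopic to
$h$ through maps of the link pairs. It remains to show that
$f=hh_1^{-1}$ restricts to a map of $P$ isotopic to the identity. The map
$f$ acts on the link group as conjugation by an element $u$ that
normalizes $\pi_1(P)$. In the tree dual to $P$, the group $\pi_1(P)$ is
the stabilizer of an edge $\epsilon$, and it also fixes $u\epsilon$. If
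$u\epsilon\ne\epsilon$, then $\pi_1(P)$ fixes two adjacent edges. This
gives an essential map of $P\times I$ into $M(P)$. By the enclosing
theorem \cite{johannson}, the characteristic $I$--bundle of $M(P)$ has
negative Euler characteristic, contrary to Theorem~\ref{thm:fkp}(b).
Thus $u\in\pi_1(P)$. So $f|_P$ induces an inner automorphism, and is
isotopic to the identity.
\end{proof}

\begin{lemma}\label{lemma:guts}
Let $D$ be a prime positive diagram of a hyperbolic link $K$, and write
its Seifert surface as an iterated Murasugi sum of atoms $P_1,\dots,P_m$
and Hopf bands. Then the guts of the Seifert class of $K$ are the
submanifolds $M(P_1),\dots,M(P_m)$ of the cyclic stack $X$.
\end{lemma}

\begin{proof}
If $m=0$, then $K$ is fibered and the guts are empty. Otherwise, take one
copy of $\Sigma$ between each two cyclically consecutive layers of atoms.
These are minimal genus Seifert surfaces, and they cut $X$ into copies of
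the $L(P_j)$. By Lemma~\ref{lemma:reduced}, no two are parallel, and the
guts of this family are the $M(P_j)$. We must show that the family is
maximal.

Any further member is a minimal genus Seifert surface $F$ lying in some
layer $L(P)$. Isotope $F$ to meet the annuli $\bdy P\times I$ in as few
curves as possible. Let $Q$ be a component of $\overline{\Sigma-P}$. The
components of $F\cap(Q\times I)$ are incompressible, and by minimality
none is an annulus parallel into $\bdy Q\times I$. Hence they are level
copies of $Q$ \cite{waldhausen}. Since $H_1(P)$ injects into
$H_1(\Sigma)$, the surface $Q$ contains a component of $\bdy\Sigma$. Over
this component $F$ has just one boundary curve, so there is exactly one
copy of $Q$.

It follows that $F\cap M(P)$ is a Seifert surface for $\bdy P$ with Euler
characteristic $\chi(P)$. By Lemma~\ref{lemma:atom}(a) it is isotopic to
$P$. Being disjoint from $P$, it is parallel to the top or the bottom of
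$M(P)$ \cite{waldhausen}. Therefore $F$ is parallel to the top or the
bottom of $L(P)$.
\end{proof}

\section{Uniqueness of the plumbing}\label{sec:plumbing}

Throughout this section, $D$ and $D'$ are prime positive diagrams of the
same link $K$. Both have at least two twist regions and satisfy the
2--edge loop condition. Objects associated to $D'$ are marked with a
prime. We first show how to recognize the chains from the map $\Phi$.

\begin{lemma}\label{lemma:clean}
Let $\alpha$ be an arc in $\Sigma$ such that $\alpha$ and $\Phi(\alpha)$
can be made disjoint. Then the loop $\alpha\cup\Phi(\alpha)$ is homotopic
into a chain, or is trivial.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the union of the chains, and put $\alpha$ in minimal
position with $\bdy\mathcal H$. If $\alpha\cap\mathcal H$ has at most one
component, the conclusion is clear. Suppose it has at least two. In the
universal cover of $\Sigma$, take a lift $\tilde\alpha$. Let $R$ be a
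component of the preimage of $\Sigma-\mathcal H$ that $\tilde\alpha$
crosses between two lifts of chains. Let $\tilde\Phi$ be the lift of
$\Phi$ that is the identity on $R$.

Follow $\tilde\alpha$ out of $R$ in either direction. It leaves through a
line $\ell$, and ends on a boundary line $b$ of the universal cover. The
line $\ell$ is not peripheral: the region $R$ is not a collar of the
boundary, and no chain is a peripheral annulus, since each has nonzero
intersection pairing with an atom. The map $\tilde\Phi$ preserves the
linearly ordered set of boundary lines beyond $\ell$. By (H1), a positive
power of $\Phi$ is a product of right-handed twists about disjoint
curves, including the image of $\ell$. That power of $\tilde\Phi$ moves
$b$ strictly to the right, as seen from $R$. Hence $\tilde\Phi$ does so
too.

This applies at both ends of $\tilde\alpha$. So
$\tilde\Phi(\tilde\alpha)$ ends on boundary lines that lie on opposite
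sides of $\tilde\alpha$, and that differ from those met by
$\tilde\alpha$. Thus $\alpha$ and $\Phi(\alpha)$ cannot be made disjoint,
a contradiction.
\end{proof}

\begin{theorem}\label{thm:plumbing}
The atoms of $D$ and $D'$ can be numbered $P_1,\dots,P_m$ and
$P'_1,\dots,P'_m$ so that the following holds for some
orientation-preserving homeomorphism $g\colon\Sigma'\to\Sigma$.
\begin{enumerate}[\rm(a)]
\item Up to isotopy, $g$ carries the chains of $D'$ bijectively onto the
chains of $D$.
\item For each $j$, the restriction $g|_{P'_j}$ is isotopic to
$\Phi^{n_j}\circ a_j$, where $n_j\in\ZZ$, and where
$a_j\colon P'_j\to P_j$ is an orientation-preserving homeomorphism that
extends to an orientation-preserving homeomorphism of $S^3$.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{Step 1: Two fibrations of $N$.}
The link is hyperbolic by Theorem~\ref{thm:fkp}(a). By
Lemma~\ref{lemma:guts} and Theorem~\ref{thm:az}, after an isotopy of $X$
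we have $M(P'_j)=M(P_j)$ as sutured submanifolds, for all $j$. We number
the atoms in the order of the stack for $D'$.

The common boundary of $M(P_j)$ and $M(P'_j)$ is identified both with
$\bdy(P_j\times I)$ and with $\bdy(P'_j\times I)$. We may take the
resulting map between these to be a product on the sides. Let
$a_j\colon P'_j\to P_j$ be its restriction to the bottom. Its restriction
to the top is then $a_j\rho_j^{-1}$, for some $\rho_j\in\Mod(P'_j)$.

Replace each $M(P_j)$ by $P_j\times I$. By Lemma~\ref{lemma:model} for
$D$, the result is the mapping torus $N$ of $\Phi$. By the same lemma for
$D'$, the result is also the mapping torus of
\[
\Psi=\Phi'\rho_m\cdots\rho_1\in\Mod(\Sigma').
\]
Let $Z$ be the complement of the guts in $X$. The fibers $\Sigma$ and
$\Sigma'$ are dual to the same class in $H^1(Z)$, namely linking number
with $K$. Since $H_1(Z)\to H_1(N)$ is onto, they are homologous in $N$,
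and hence the two fibrations are isotopic \cite{thurston}. In both
descriptions, the vertical circles in $\bdy N$ are meridians of $K$. We
obtain an orientation-preserving homeomorphism $g\colon\Sigma'\to\Sigma$
with
\[
g\Psi g^{-1}=\Phi\quad\text{in }\Mod(\Sigma).
\]
Now lift the bottom of the $j$th box to the infinite cyclic cover of $N$,
and project it to the fiber using each of the two product structures.
Comparing the results gives an integer $n_j$ and a homotopy
\begin{equation}\label{eq:position}
g\circ(\rho_{j-1}\cdots\rho_1)^{-1}\big|_{P'_j}\ \simeq\
\Phi^{n_j}\circ a_j .
\end{equation}

\smallskip
\underline{Step 2: The chains agree.}
Let $H'$ be a chain of $D'$, with cocores $x'_1,\dots,x'_t$ and curves
$c'_1,\dots,c'_{t-1}$ as in (H2). The arcs $x'_2,\dots,x'_t$ miss every
atom, so they are fixed by every $\rho_j$. Hence
$\Psi(x'_{i+1})=\Phi'(x'_{i+1})$, which is isotopic to $x'_i$. By
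Lemma~\ref{lemma:clean}, each curve $g(c'_i)$ is homotopic into a chain of
$D$. Consecutive curves have intersection number $\pm1$, so they go to the
same chain. Since $H'$ is a regular neighborhood of the union of the
$c'_i$, we can isotope $g(H')$ into a chain $H$ of $D$.

The surfaces $\Sigma$ and $\Sigma'$ are homeomorphic, as are $P_j$ and
$P'_j$. Thus the chains of $D$ and of $D'$ have the same total first
Betti number. Their homology groups are independent subgroups of
$H_1(\Sigma)$ and $H_1(\Sigma')$, so every chain of $D$ receives at least
one chain of $D'$. Hence $D'$ has at least as many chains as $D$. By
symmetry the numbers are equal, and each $H$ receives exactly one $H'$,
with $b_1(H')=b_1(H)$. The complement of $g(H')$ in $H$ therefore consists
of annuli. None of these has both ends on $g(H')$, because $H_1(H')$
injects into $H_1(\Sigma')$. So $g(H')$ is isotopic to $H$. This
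proves~(a).

\smallskip
\underline{Step 3: The maps $\rho_j$ are trivial.}
By Step 2, the class $\Psi=g^{-1}\Phi g$ is supported on the chains of
$D'$. So is $\rho_m\cdots\rho_1=(\Phi')^{-1}\Psi$. On the other hand,
this product is supported on a neighborhood of the reduced graph of
$D'$. Removing the chains one at a time and applying
Lemma~\ref{lemma:cancel}, we find that $\rho_m\cdots\rho_1=1$. The order
of the factors comes from an iterated Murasugi sum. Applying
Lemma~\ref{lemma:cancel} at each stage of this sum shows that $\rho_j=1$
in $\Mod(P'_j)$, for every $j$.

Thus the homeomorphism $M(P'_j)\to M(P_j)$ agrees on the boundary with
$a_j\times\mathrm{id}$, up to isotopy. It extends over $P'_j\times I$ to a
homeomorphism of $S^3$ that restricts to $a_j$. Finally,
\eqref{eq:position} becomes $g|_{P'_j}\simeq\Phi^{n_j}a_j$. Homotopic
orientation-preserving embeddings of an essential subsurface are
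isotopic, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atoms}]
The atoms are matched by Theorem~\ref{thm:plumbing}(b). The chains are
matched by (a), and an edge of multiplicity $t$ gives a chain with first
Betti number $t-1$.
\end{proof}

\section{From surfaces to flypes}\label{sec:flypes}

We now assume in addition that the reduced graphs of $D$ and $D'$ have no
separating edges. The atoms are then the blocks of the reduced graphs,
and each chain meets just one atom. Let $\Phi_j$ be the product of the
monodromies of the chains that meet $P_j$. It is supported away from the
other blocks. After composing $g$ with $\prod_j\Phi_j^{-n_j}$, we may
assume that $g|_{P'_j}=a_j$ up to isotopy, for every $j$. The map $g$ still
carries chains to chains.

Use $g$ to identify $\Sigma'$ with $\Sigma$. The two diagrams now define
the same atoms and the same chains in $\Sigma$. We refer to all of these
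as \emph{pieces}. Our task is to compare the two systems of cocores.

For each chain $H$ of $D$, let $y^+$ and $y^-$ be arcs in its two Seifert
disks that cut off the bands of the twist region. They bound a subsurface
$T_H$, which is $H$ together with a collar. Let $Y$ consist of all the
arcs $y^\pm$, together with the cocores of the edges that do not belong
to chains. Every arc of $Y$ misses all the pieces except for one atom,
and it meets that atom in a single arc, parallel to a cocore. Define
$T'_H$ and $Y'$ in the same way from $D'$.

\begin{lemma}\label{lemma:disjoint}
The arc systems $Y$ and $Y'$ can be made disjoint.
\end{lemma}

\begin{proof}
The ends of the universal cover of $\Sigma$ are cyclically ordered, and
each lift of a piece has a set of ends. Call two lifts \emph{linked} if a
pair of ends of one separates a pair of ends of the other.

We claim that any two lifts are joined by a sequence of lifts in which
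consecutive terms are linked. View the lifts as subtrees of the universal
cover of $\GA$. They cover this tree, so it suffices to consider the
lifts through one vertex. Lifts of interlaced atoms through this vertex
are linked. A lift of a chain is linked with the lift of its own atom:
the two share an edge, and their remaining edges alternate around it. The
claim now follows from Lemma~\ref{lemma:ribbon}, since the bands of a
twist region are consecutive and so do not affect interlacing.

Suppose that $\alpha\in Y$ and $\beta\in Y'$ cross essentially. Then they
have lifts $\tilde\alpha,\tilde\beta$ that divide the ends into four
nonempty quadrants. The arc $\tilde\alpha$ separates the ends of exactly
one lift $A$ of a piece, and $\tilde\beta$ separates the ends of exactly
one lift $B$. Some quadrant contains no end of $A$ or $B$. Indeed, if
$A\ne B$, take the side of $\tilde\alpha$ away from $B$ and the side of
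$\tilde\beta$ away from $A$. If $A=B$, then $\alpha$ and $\beta$ meet the
same atom $P$ in arcs of $\cA(P)$, by Lemma~\ref{lemma:atom}(b). These
arcs are disjoint by Lemma~\ref{lemma:arcs}, which gives the quadrant.

The ends of lifts are dense among all ends, so some lift has an end in
this quadrant. It is neither $A$ nor $B$, so all its ends are in the
quadrant. Any lift linked with it also has an end there, and the same
reasoning applies. By the claim, all the ends of all the lifts lie in one
quadrant. This is absurd.

Thus the arcs are pairwise disjoint up to isotopy, and they can be made
disjoint simultaneously.
\end{proof}

\begin{lemma}\label{lemma:twists}
We may also arrange that $T'_H=T_H$ for every chain $H$.
\end{lemma}

\begin{proof}
An arc of $Y'$ that lies in $T_H$ misses $H$, so it cuts a disk off $T_H$.
This disk cannot contain both $y^+$ and $y^-$. For otherwise the class of
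the arc in $H_1(\Sigma,\bdy\Sigma)$ would be $0$ or $\pm2[y^+]$, whereas
every arc of $Y'$ has a primitive class. As the arc is essential, it is
parallel to $y^+$ or $y^-$, and we can push it out of $T_H$. After doing
so for all such arcs, we have $T_H\subset T'_H$. The same argument with
the diagrams exchanged shows that $T'_H-T_H$ consists of two strips.
Shrink $T'_H$ across these strips.
\end{proof}

The next lemma converts a change of cocores into a move on the diagram.

\begin{lemma}\label{lemma:flype}
Let $E$ be a prime positive diagram. Let $x$ be a cocore in its Seifert
surface, and let $x'$ be an arc in a Seifert disk, homologous to $\pm x$.
Then the ribbon graph obtained by using $x'$ in place of $x$ is that of a
prime positive diagram related to $E$ by at most one flype.
\end{lemma}

\begin{proof}
Let $e$ be the crossing of $x$. The arcs $x\cup x'$ cut the surface into
two parts, and this divides the other crossings into sets $V_1$ and
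$V_2$. If one of these is empty, then $x'$ is parallel to $x$ and there is
nothing to prove.

Otherwise, edges of the diagram can leave $V_i$ only at the two ends of
$x$ and the two ends of $x'$. By primeness there are exactly four such
edges, and $V_i$ is connected, since each of its components is left by at
least four edges. So $V_i$ is joined to $e$ by two edges, and to the other
set by two edges. Contracting $V_1$ and $V_2$ to points gives a plane
triangle with doubled sides. Hence $e$, $V_1$, and $V_2$ form a ring, and
we may flype $e$ across $V_1$.

This flype preserves primeness, the signs of crossings, and the order of
the crossings along the strands of each tangle. It removes the crossing
$e$, merging the Seifert circles on either side of $x$. It creates a
crossing between the two oppositely oriented edges that contain the ends
of $x'$, splitting their Seifert circle along $x'$. This is the stated
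change in the ribbon graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Flypes preserve the link. Conversely, suppose that $D$ and $D'$ represent
the same link, and arrange their arcs in $\Sigma$ as in
Lemmas~\ref{lemma:disjoint} and \ref{lemma:twists}. Let $W$ and $W'$ be
the cocores of $D$ and $D'$ that lie outside the subsurfaces $T_H$.

For each atom $P$, the two systems of cocores give the same multiset of
classes in $H_1(P,\bdy P)/\pm1$, by Lemma~\ref{lemma:atom}(b). The classes
that come from chains agree, because $T'_H=T_H$. So the remaining classes
agree too. An arc of $W$ or $W'$ pairs trivially with the homology of
every piece other than its own atom, and $H_1(\Sigma)$ is the direct sum
of the homology groups of the pieces. Hence there is a bijection
$W\to W'$ under which corresponding arcs are homologous in $\Sigma$, up to
sign.

All the arcs of $W\cup W'$ are disjoint. We may therefore apply
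Lemma~\ref{lemma:flype} repeatedly, replacing the arcs of $W$ one at a
time by those of $W'$. The result is a prime positive diagram $E$, related
to $D$ by flypes, whose cocores agree with those of $D'$ outside the
$T_H$. Inside $T_H$, each of $E$ and $D'$ has a twist region of
$b_1(H)+1$ bands running from $y^+$ to $y^-$. Thus $E$ and $D'$ have
isomorphic ribbon graphs. By Lemma~\ref{lemma:ribbon}, they are the same
diagram.
\end{proof}

For the corollaries, recall that an $A$--adequate diagram has the least
number of negative crossings among all diagrams of its oriented link
\cite[Theorem 5.13]{lickorish}. In particular, every $A$--adequate diagram
of a positive link is positive.

\begin{proof}[Proof of Corollary~\ref{cor:braids}]
Pass to mirror images, so that every $r_j\le-4$. The braids are pure, and
each crossing involves two components that occupy adjacent positions
between the syllables. Orienting the components alternately up and down
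makes all crossings positive. Each syllable gives a path of length
$|r_j|\ge4$ in $\GA$, whose interior vertices have valence two. So $\GA$ is
simple, and every edge has an endpoint of valence two. Such an edge is
not separating. Hence the diagrams satisfy the hypotheses of
Theorem~\ref{thm:main}.

Suppose that $D$ and $D'$ represent the same unoriented link. Orient $D$
as above, and give $D'$ the corresponding orientation. Since $D'$ is
$A$--adequate, it is positive for this orientation, and
Theorem~\ref{thm:main} applies.
\end{proof}

\begin{example}\label{ex:braids}
For $n\ge2$ and $a_i,b_i\ge2$, let $D$ be the closure of
$\prod_{i=1}^n\sigma_1^{-2a_i}\sigma_2^{-2b_i}$, and let $c$ be its number
of crossings. The all--$A$ state has $c-2n+1$ circles and the all--$B$
state has three. The diagram is prime and adequate, and its Turaev genus
is
\[
\tfrac12\big(2+c-(c-2n+1)-3\big)=n-1.
\]
Being adequate, $D$ has the minimal number of crossings
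\cite{thistlethwaite}. A minimal diagram of a prime alternating link is
alternating, so the link of $D$ is not alternating.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Let $D'$ be a positive diagram of $K$ without nugatory crossings. Since
$K$ is hyperbolic, $D'$ is connected and prime
\cite[Corollary 3.21]{fkpbook}, and it has at least two twist regions.
Write its Seifert surface as a sum of atoms and Hopf bands. By
Lemma~\ref{lemma:guts} and Theorem~\ref{thm:az}, its atoms are
homeomorphic to those of $D$. These already account for all of
$b_1(\Sigma)=b_1(\Sigma')$, so there are no Hopf bands. Hence $D'$ has no
2--edge loops. Theorem~\ref{thm:plumbing} now applies with $\Phi=1$, and
gives a homeomorphism $\Sigma'\to\Sigma$ that carries atoms to atoms.

Suppose two blocks alternate $k$ times at a circle $C$. A homology class
in either block has a flux through each of its $k$ runs at $C$. Every
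vector of fluxes with sum zero occurs, because the block remains
connected when $C$ is removed. The intersection pairing between the two
blocks depends only on these vectors, and is nondegenerate on them. So it
has rank $k-1$. By hypothesis, no two atoms of $D$ have a pairing of rank
one.

If $D'$ had a separating edge, then two of its atoms would share that
edge. After contracting it, they would alternate exactly twice at the
resulting vertex, and their pairing would have rank one. So $D'$ has no
separating edge, and Theorem~\ref{thm:main} shows that it is related to
$D$ by flypes.

Finally, if $D$ is adequate, then every minimal diagram of $K$ is adequate
\cite{thistlethwaite}. Such a diagram is positive and has no nugatory
crossings, so the first part applies to it.
\end{proof}

\end{document}
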